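# Pointwise convergence of semi-random ergodic averages for all polynomial growth rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(a_n)$ be the random sequence obtained by selecting each integer $k$ independently with probability $k^{-a}$. We prove that for every $a\in(0,1)$, almost surely, the averages $\frac1N\sum_{n\le N}f(T^nx)g(S^{a_n}x)$ converge almost everywhere for all commuting measure preserving transformations $T,S$ and all bounded $f,g$. This was known for $a<1/14$, and for $a<1/2$ when $T=S$. We also treat constant selection probabilities, any number of linear iterates, and uniform modulation by weights.

## 1. Introduction

Let $\zeta_1,\zeta_2,\dots$ be independent $\{0,1\}$-valued random variables with $\mathbb P(\zeta_k=1)=\sigma_k$ and $\sum_k\sigma_k=\infty$. Let $a_1<a_2<\cdots$ be the integers $k$ with $\zeta_k=1$. If $\sigma_k=k^{-a}$ with $0<a<1$, then $a_n$ grows like $n^{1/(1-a)}$.

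We ask whether, almost surely, all commuting measure preserving transformations $T,S$ of a probability space $(X,\mu)$ and all $f,g\in L^\infty(\mu)$ satisfy

$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N f(T^nx)\,g(S^{a_n}x)=\mathbb E(f|\mathcal I(T))(x)\,\mathbb E(g|\mathcal I(S))(x)\quad\text{for a.e. }x. \tag{1.1}
$$

Here $\mathcal I(T)$ is the $\sigma$-algebra of $T$-invariant sets. The exceptional set of sequences must not depend on the system.

### 1.1 Previous results

- For $f=1$ and $\sigma_k=k^{-a}$, Bourgain [1] proved (1.1) for all $a\in(0,1)$.
- Frantzikinakis, Lesigne and Wierdl [5, Theorem 1.1] proved (1.1) for $a\in(0,1/14)$. They expected every $a<1$ to work, and asked about constant $\sigma_k$. See also the section on random sequences in [4].
- For $T=S$, the same authors [6, Theorem C] reached $a<1/2$. More generally, they treated $\sigma_k\downarrow0$ with $\sigma_kk^{1/2}/(\log k)^{3+\delta}\to\infty$. They left the case $\sigma_k=1/2$ open [6, Unsolved problem 2.9].
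- Krause and Zorin-Kranich [7] proved a uniform theorem for the modulated averages $\frac1N\sum\psi(n)g(S^{a_n}x)$, for $a<1/2$ and $g\in L^1$.

To our knowledge, these ranges have not been improved. Donoso, Mondal and Saavedra-Araya [3] recently extended (1.1) to certain dependent selectors, again for $a<1/14$.

### 1.2 New results

Put $\Sigma(M)=\sum_{k\le M}\sigma_k$. We assume throughout:

> **(H)** The sequence $(\sigma_k)$ is nonincreasing, $\lim_k\sigma_k<1$, and there is $c_0>0$ with $\Sigma(M)\ge M^{c_0}$ for all large $M$.

This includes $\sigma_k=k^{-a}$ for **every** $a\in(0,1)$, and every constant $\sigma_k=\sigma\in(0,1)$.

**Theorem A.** *Assume* (H). *Almost surely,* (1.1) *holds for every probability space, all commuting measure preserving transformations $T,S$, and all $f\in L^p$, $g\in L^q$ with $1/p+1/q<1$.*

This gives the full range expected in [5] and solves Problem 2.9 of [6]. It also shows that $\sigma_k\to0$ is not needed for the limit formula, contrary to a remark in [6].

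Call a family $\mathcal B$ of sequences $\psi:\mathbb N\to\mathbb C$ with $|\psi|\le1$ *small* if, for each fixed $\theta>0$, its restrictions to $[1,N]$ can be covered by $\exp(N^{o(1)})$ balls of radius $\theta$ in the supremum norm. Examples are the families $\{e^{2\pi iP(n)}:P\in\mathbb R[n],\ \deg P\le s\}$ and the families considered in [7].

**Theorem B.** *Assume* (H) *and fix a small family $\mathcal B$. Almost surely, for every $d\ge1$, all commuting measure preserving transformations $T_1,\dots,T_d,S$ of a probability space, and all $f_1,\dots,f_d,g\in L^\infty$, we have for a.e. $x$*

$$
\lim_{N\to\infty}\ \sup_{\psi\in\mathcal B}\Big|\frac1N\sum_{n=1}^N\psi(n)\prod_{j=1}^d f_j(T_j^nx)\cdot\big(g(S^{a_n}x)-\mathbb E(g|\mathcal I(S))(x)\big)\Big|=0 .
$$

For bounded functions, this extends the theorem of [7] to all $a<1$. Together with Bourgain's double recurrence theorem [2], it gives almost everywhere convergence of $\frac1N\sum f_1(T^nx)f_2(T^{2n}x)g(S^{a_n}x)$. Together with Tao's norm convergence theorem [11], it gives $L^2$ convergence of $\frac1N\sum\prod_jf_j(T_j^nx)\,g(S^{a_n}x)$ for every $d$.

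We do not treat sequences of superpolynomial growth, which are also part of [6, Conjecture 2.10]. Nor do we treat averages in which both iterates are random.

### 1.3 Method

Resampling each $a_n$ inside a short interval reduces the problem to a finite estimate for sums with independent random signs. That estimate has three ingredients.

1. We define a class of *simple* functions containing the products $h(x)f(x+n)$, and construct an approximate projection onto it. Projecting in one variable preserves simplicity in the other variables (Section 2).
2. A function that is simple in $r$ variables at once can be described by few bits. Its signed average is therefore negligible (Section 3).
3. If a simple function has a large signed average, repeated projection produces either a function that contradicts step 2, or a more complex simple function with a much larger normalized average. The second alternative can occur only boundedly often (Section 4).

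The projection uses the familiar idea of conditioning on a few random samples [8, 9], and is related to the entropy proof of the regularity lemma [10]. Combining structure in several directions is in the spirit of the concatenation theorems of Tao and Ziegler [12]. The role of covering numbers in these problems was stressed in [6]. We use no results from [8, 9, 10, 12].

## 2. Simple functions and a local projection

Fix $d\ge1$; the reader may take $d=1$, which suffices for Theorem A. Let $Z=\mathbb Z/N\mathbb Z$, and let $\epsilon=(\epsilon_n)_{n\in Z}$ be independent uniform signs. In Sections 2–4, a *random* object is a function of $\epsilon$, and a *deterministic* object does not depend on $\epsilon$. Implied constants may depend on $d$, and later on $r$.

### 2.1 Simple functions

Write $u=(u_0,\dots,u_d)\in Z^{d+1}$. For a positive integer $K$, a random function $\Phi:Z^{d+1}\to[-1,1]$ is **$K$-simple** if

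$$
\Phi(u)=\Psi_u\big((W_D(u))_{\emptyset\ne D\subseteq\{0,\dots,d\}}\big),
$$

where each $\Psi_u$ is a deterministic $[-1,1]$-valued map, and each *label* $W_D$ is a random function with values in $\{0,1\}^{K^{|D|}}$ that does not depend on the coordinates $u_l$, $l\in D$.

For $d=1$, this is a matrix whose entries are computed from $K$ bits attached to the row, $K$ bits attached to the column, and $K^2$ common bits.

Let $\mathcal S(K)$ be the convex hull of the $K$-simple functions. It is a compact symmetric subset of a finite-dimensional space. It increases with $K$ and is invariant under translations of $u$.

A *bounded multiaffine polynomial* is a polynomial that is affine in each variable and maps $[-1,1]^q$ into $[-1,1]$. It is $1$-Lipschitz in each variable on this cube. If $\Pi_u$ are deterministic bounded multiaffine polynomials, then

$$
\xi_1,\dots,\xi_q\in\mathcal S(K)\ \Longrightarrow\ \big(u\mapsto\Pi_u(\xi_1(u),\dots,\xi_q(u))\big)\in\mathcal S(qK). \tag{2.1}
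$$

Indeed, since $\Pi_u$ is affine in each variable, we may assume that each $\xi_j$ is $K$-simple, and then we concatenate the labels.

### 2.2 Prediction from a grid

Let $m\ge2$. A *grid* is a family $\mathbf u=(u_{l,k})_{0\le l\le d,\ 0\le k<m}$ of elements of $Z$. Its points are

$$
u^\kappa=(u_{0,\kappa_0},\dots,u_{d,\kappa_d}),\qquad \kappa\in\{0,\dots,m-1\}^{d+1}.
$$

The *support* of $\kappa$ is $\{l:\kappa_l\neq0\}$.

**Lemma 1.** *Let $\xi:Z^{d+1}\to[-1,1]$ be a random function. There are deterministic bounded multiaffine polynomials $\Pi_{\mathbf u}$ such that*

$$
\hat\xi(\mathbf u):=\Pi_{\mathbf u}\big((\xi(u^\kappa))_{\kappa\ne0}\big)
$$

*has the following properties, with expectations over $\epsilon$ and a uniform grid:*

$$
\mathbb E\,\hat\xi(\mathbf u)^2\le\mathbb E\,\xi(u^0)\hat\xi(\mathbf u), \tag{2.2}
$$

$$
\big|\mathbb E\,(\xi(u^0)-\hat\xi(\mathbf u))\Phi(u^0)\big|\ll\sqrt{K/m}\qquad\text{for all }K\text{ and all }\Phi\in\mathcal S(K). \tag{2.3}
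$$

*In particular, if $\xi\in\mathcal S(K)$, then*

$$
\mathbb E\,|\xi(u^0)-\hat\xi(\mathbf u)|\ll(K/m)^{1/4}. \tag{2.4}
$$

*Proof.* Fix a grid $\mathbf v$. Let $\chi_\kappa$ be auxiliary signs that, given $\epsilon$, are independent with means $\xi(v^\kappa)$. Order the indices $\kappa$ lexicographically and put

$$
Y_\kappa=\mathbb E(\chi_\kappa\mid\chi_{<\kappa}),\qquad \bar Y_\kappa=\mathbb E(Y_\kappa\mid\epsilon).
$$

Then $Y_\kappa$ is a deterministic $[-1,1]$-valued function of $\chi_{<\kappa}$; we set it equal to $0$ on patterns of probability zero. By conditional independence, $\bar Y_\kappa$ is the multiaffine extension of this function, evaluated at $(\xi(v^{\kappa'}))_{\kappa'<\kappa}$. Moreover,

$$
\mathbb E\bar Y_\kappa^2\le\mathbb EY_\kappa^2=\mathbb E\chi_\kappa Y_\kappa=\mathbb E\,\xi(v^\kappa)\bar Y_\kappa. \tag{2.5}
$$

For (2.3) we may assume that $K\le m$ and that $\Phi$ is $K$-simple. Let $\mathcal L$ be the list of the labels of $\Phi$ on the grid. It is determined by at most

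$$
\sum_{D\neq\emptyset}K^{|D|}m^{d+1-|D|}\le2^{d+1}Km^d
$$

bits. The chain rule for mutual information gives

$$
\sum_\kappa I(\chi_\kappa;\mathcal L\mid\chi_{<\kappa})\le2^{d+1}Km^d .
$$

Since $\Phi(v^\kappa)$ is a function of $\mathcal L$, Pinsker's inequality gives

$$
\big|\mathbb E(\xi(v^\kappa)-\bar Y_\kappa)\Phi(v^\kappa)\big|=\big|\mathbb E(\chi_\kappa-Y_\kappa)\Phi(v^\kappa)\big|\le\sqrt{2I(\chi_\kappa;\mathcal L\mid\chi_{<\kappa})}. \tag{2.6}
$$

The average of the right side over the $m^{d+1}$ values of $\kappa$ is $O(\sqrt{K/m})$.

Given $\mathbf u$ and $\kappa$, form $\mathbf v$ by exchanging $u_{l,0}$ and $u_{l,\kappa_l}$ for every $l$. Then $v^\kappa=u^0$, and $\mathbf v$ is uniform if $\mathbf u$ is. Define $\hat\xi(\mathbf u)$ as the average over $\kappa$ of the corresponding $\bar Y_\kappa$. It has the required form. Inequality (2.2) follows from (2.5) and convexity, and (2.3) follows from (2.6).

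Finally, (2.2) gives $\mathbb E(\xi-\hat\xi)^2\le\mathbb E(\xi-\hat\xi)\xi$. So (2.3) with $\Phi=\xi$ implies (2.4). ∎

### 2.3 Arrays

Let $G$ be a finite abelian group and $b:Z\to G$ a deterministic map. A *$k$-array* is a random real function $F(x,z,n_1,\dots,n_k)$ on $Z^d\times G\times Z^k$. The inner product $\langle\cdot,\cdot\rangle$, the $L^2$ norm $\|\cdot\|$ and the $L^1$ norm $\|\cdot\|_1$ are averages over $\epsilon$ and all variables.

For $1\le i\le k$, make the bijective change of variables $(x,z,n_i)\leftrightarrow(u,y)$ given by

$$
u=(n_i+x_1+\dots+x_d,\ x_1,\dots,x_d),\qquad y=z-b(n_i).
$$

An *$i$-slice* of $F$ is the function of $u$ obtained by fixing $y$ and all $n_j$ with $j\ne i$. Let $\mathcal C_i(K)$ be the set of arrays all of whose $i$-slices lie in $\mathcal S(K)$. This set is compact, convex and symmetric. Define the *signed average*

$$
A_iF=\frac1N\sum_{n_i\in Z}\epsilon_{n_i}F .
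$$

For $1$-arrays we write $\mathcal C(K)$ and $A$.

We shall use two observations without further comment. First, $\mathcal C_i(K)$ is preserved by fixing or averaging a variable $n_j$ with $j\neq i$, and by adding a dummy variable. Second, multiplication by a product of signs $\epsilon_{n_j}$ with $j\ne i$ maps $\mathcal C_i(K)$ into $\mathcal C_i(K+1)$, since that product is a single bit on each $i$-slice.

**Lemma 2.** *Let $F$ be a $k$-array with $|F|\le1$, let $i\le k$, and let $m\ge2$. There is a $k$-array $P_iF$ such that, for all $K$:*

- **(P1)** $P_iF\in\mathcal C_i(m)$.
- **(P2)** $\|P_iF\|^2\le\langle F,P_iF\rangle$.
- **(P3)** $|\langle F-P_iF,\Phi\rangle|\ll\sqrt{K/m}$ *for all* $\Phi\in\mathcal C_i(K)$.
- **(P4)** *If $j\ne i$ and $F\in\mathcal C_j(K)$, then $P_iF\in\mathcal C_j(m^{d+1}K)$.*

*Proof.* For each $i$-slice $\xi$ of $F$, let the corresponding slice of $P_iF$ at $u$ be the average of $\hat\xi(\mathbf u)$ over all grids with $u^0=u$. Then (P2) and (P3) follow from (2.2), Jensen's inequality and (2.3).

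For (P1), fix all $u_{l,k}$ with $k\ge1$. Let $\rho_\kappa$ be independent and uniform on $[-1,1]$. Since $\Pi_{\mathbf u}$ is multiaffine,

$$
\hat\xi(\mathbf u)=\mathbb E_\rho\,\Pi_{\mathbf u}\big((\operatorname{sgn}(\xi(u^\kappa)-\rho_\kappa))_{\kappa\ne0}\big).
$$

There are $(m-1)^{|D|}$ indices $\kappa$ with support $D$, and the corresponding signs do not depend on $u_l$ for $l\in D$. For fixed $\rho$, the expression is therefore an $m$-simple function of $u$.

For (P4), write instead $u_{l,k}=u_l+t_{l,k}$ with $t_{l,0}=0$, and fix $t$. The argument of $\Pi_{\mathbf u}$ with index $\kappa$ is

$$
F\big(x+x^\kappa,\ z+b(n_i+n^\kappa)-b(n_i),\ n_1,\dots,n_i+n^\kappa,\dots,n_k\big), \tag{2.7}
$$

where

$$
x^\kappa=(t_{1,\kappa_1},\dots,t_{d,\kappa_d}),\qquad n^\kappa=t_{0,\kappa_0}-\sum_{l=1}^dt_{l,\kappa_l}. \tag{2.8}
$$

On a $j$-slice, $n_i$ is constant. As $G$ is abelian, each $j$-slice of (2.7) is thus a translate of a $j$-slice of $F$. Apply (2.1) and average over $t$. ∎

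## 3. Arrays that are simple in all directions

Fix an integer $r\ge\max(d,2)$. From now on let

$$
H=L^r,\qquad N=H^{20d},
$$

where the integer $L$ tends to infinity along an arbitrary sequence. All objects other than $d$ and $r$ may depend on $L$. We write $K=N^{o(1)}$ for $1\le K\le N^{o(1)}$, and $\theta=N^{-o(1)}$ for $1/\theta=N^{o(1)}$.

Let $\Gamma$ be the subgroup of $Z$ of order $H$. For $\mathbf n\in Z^r$ put $b(\mathbf n)=b(n_1)+\dots+b(n_r)$. In Sections 3 and 4 we assume

$$
|G|\cdot\mathbb P\big(b(\mathbf n)=b(\mathbf n+\boldsymbol\alpha)\big)\le N^{4/5}, \tag{3.1}
$$

where $\mathbf n\in Z^r$ and $\boldsymbol\alpha\in\Gamma^r$ are independent and uniform. Our main finite estimate is the following.

**Theorem 3.** *Assume* (3.1), *let $K=N^{o(1)}$, and fix $\gamma>0$. For large $N$, every $F\in\mathcal C(K)$ satisfies $\|AF\|\le(\log N)^{-\gamma}$.*

Since $G$ and $b$ may be chosen arbitrarily for each $N$, the conclusion is uniform over all $G,b$ satisfying (3.1). The proof occupies this section and the next.

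Say that a random object has *cost* at most $\beta$ if it takes at most $2^\beta$ values as $\epsilon$ varies. Define the digit sets

$$
\Gamma_j=\{kL^{j-1}N/H:0\le k<L\}\quad(1\le j\le r),\qquad\Gamma_I=\sum_{j\in I}\Gamma_j ,
$$

with $\Gamma_\emptyset=\{0\}$. Every element of $\Gamma$ is uniquely a sum of one element from each $\Gamma_j$.

**Lemma 4.** *Let $K=N^{o(1)}$ and $\theta=N^{-o(1)}$. Let $B$ be an $r$-array in $\bigcap_{i=1}^r\mathcal C_i(K)$, and put*

$$
B_y(x,\mathbf n)=B(x,y+b(\mathbf n),\mathbf n).
$$

*For each $y\in G$, each $\mathbf s\in Z^r$ and each coset $V$ of $\Gamma^d$ in $Z^d$, there is a random function*

$$
B'_{y,\mathbf s,V}:V\times(\mathbf s+\Gamma^r)\to[-1,1]
$$

*of cost at most $N^{1/10+o(1)}$. These functions can be chosen so that the mean of $|B_y-B'_{y,\mathbf s,V}|$, over $\epsilon,y,\mathbf s,V$ and the points of the domain, is at most $\theta$.*

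*Proof.* For subsets $I_1,\dots,I_r$ of $\{1,\dots,r\}$, we prove the same assertion for the *boxes* $V\times\prod_i(s_i+\Gamma_{I_i})$. We call $(I_1,\dots,I_r)$ the *type* of the box and $(y,\mathbf s,V)$ its *parameters*. We use induction on $\sum_i|I_i|\le r^2$, treating all $\theta=N^{-o(1)}$ at once.

If every $|I_i|\le d$, a box has at most $H^dL^{dr}=N^{1/10}$ points. It suffices to round the values of $B_y$ to accuracy $\theta$.

Otherwise choose $i$ and distinct $j_0,\dots,j_d\in I_i$. Consider a point $(x,\mathbf n)$ of the box, and let $\alpha_l\in\Gamma_{j_l}$ be the corresponding digits of $n_i-s_i$. With $y$ and the $n_j$, $j\ne i$, fixed, $B_y$ is an $i$-slice $\xi$ of $B$. Let $u$ be the slice coordinate of our point. Form the grid with $u^0=u$ and, for $1\le k<m$,

$$
u_{0,k}=u_0-\alpha_0+t_{0,k},\qquad u_{l,k}=u_l+\alpha_l+t_{l,k}\quad(1\le l\le d).
$$

If the parameters, the point and the elements $t_{l,k}\in Z$ are chosen uniformly, then the slice and the grid are uniform and independent. By (2.4), there are $m=O(K\theta^{-4})$ and one deterministic choice of $t$ for which the mean of $|\xi(u)-\hat\xi(\mathbf u)|$ is at most $\theta/2$. Fix them, and put $t_{l,0}=0$.

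Let $\kappa\ne0$ have support $D$, and let $e_l$ denote the standard basis vectors. In the notation (2.8), passing from $u$ to $u^\kappa$ replaces $x$ and $n_i$ by

$$
x+x^\kappa+\sum_{l\in D\setminus\{0\}}\alpha_le_l\qquad\text{and}\qquad n_i+n^\kappa-\sum_{l\in D}\alpha_l .
$$

So the new point lies in the box with parameters $(y,\mathbf s+n^\kappa e_i,V+x^\kappa)$, whose type has $I_i$ replaced by the smaller set $I_i\setminus\{j_l:l\in D\}$. Uniform parameters are sent to uniform parameters, and a uniform point of the old box is sent to a uniform point of the new one.

Apply the induction hypothesis to these smaller types, with accuracy $\theta/(2m^{d+1})=N^{-o(1)}$. Define $B'$ by substituting the resulting approximations for the arguments $\xi(u^\kappa)$ of $\Pi_{\mathbf u}$. By the Lipschitz property, this adds at most $\theta/2$ to the mean error.

On a given box, $B'$ is a deterministic function of fewer than $m^{d+1}=N^{o(1)}$ approximations on smaller boxes. Its cost is therefore at most $N^{1/10+o(1)}$. ∎

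**Proposition 5.** *Assume* (3.1). *Let $K=N^{o(1)}$ and $\theta=N^{-o(1)}$. For large $N$, every $r$-array $B\in\bigcap_{i=1}^r\mathcal C_i(K)$ satisfies $\|A_1\cdots A_rB\|\le\theta$.*

*Proof.* Put $g=A_1\cdots A_rB$, so that $|g|\le1$. Since $\theta=N^{-o(1)}$ is arbitrary, it suffices to show that $\|g\|^2\le2\theta+N^{-c}$ for some $c=c(d,r)>0$.

*Step 1: approximate $g$ at low cost.* Using Lemma 4, put

$$
g_{y,\mathbf s}(x,z)=|G|\,\mathbb E_{\mathbf n\in\mathbf s+\Gamma^r}\,\mathbf 1_{z=y+b(\mathbf n)}\,\epsilon_{n_1}\cdots\epsilon_{n_r}\,B'_{y,\mathbf s,x+\Gamma^d}(x,\mathbf n).
$$

With $B_y$ in place of $B'$, the average over $y,\mathbf s$ would be exactly $g$. Hence

$$
\|g-\mathbb E_{y,\mathbf s}\,g_{y,\mathbf s}\|_1\le\theta .
$$

Expanding the square and using $|B'|\le1$ and (3.1) gives $\mathbb E_{y,\mathbf s}\|g_{y,\mathbf s}\|^2\le N^{4/5}$.

We now use Maurey's sampling argument. The mean of $q=\lceil N^{4/5}\theta^{-2}\rceil$ independent samples $g_{y,\mathbf s}$ has expected squared distance at most $\theta^2$ from $\mathbb E_{y,\mathbf s}g_{y,\mathbf s}$. Fix a deterministic choice of $q$ pairs $(y,\mathbf s)$ that attains this bound. Let $g'$ be the resulting mean, truncated to $[-1,1]$. Then $\|g-g'\|_1\le2\theta$. For each coset $V$ of $\Gamma^d$, the restriction of $g'$ to $V\times G$ has cost at most

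$$
q\,(N^{1/10+o(1)}+rH)\le N^{9/10+o(1)} .
$$

*Step 2: $g'$ does not correlate with $g$.* We have $\|g\|^2\le2\theta+\langle g',g\rangle$. Also $g=AF$, where $F=A_2\cdots A_rB\in\mathcal C(K+1)$. By convexity, it suffices to bound

$$
\mathbb E_\epsilon\,\mathbb E_u\ \epsilon_n\,g'(x,y+b(n))\,\Phi(u) \tag{3.2}
$$

for fixed $y$ and a $(K+1)$-simple $\Phi$. Here $x=(u_1,\dots,u_d)$ and $n=u_0-u_1-\dots-u_d$.

Let $\Gamma_0=\{0,\dots,N/H-1\}+\Gamma_{d+1}+\dots+\Gamma_r$, and let $U$ be a translate of $\Gamma_0\times\Gamma_1\times\dots\times\Gamma_d$. For $l\ge1$ the set $-\Gamma_l$ is a translate of $\Gamma_l$, so $u\mapsto n$ is a bijection from $U$ onto $Z$. On $U$, the point $x$ stays in one coset of $\Gamma^d$.

Every side of $U$ has at least $L$ elements. The labels of $\Phi$ on $U$ therefore have cost at most

$$
\sum_{D\neq\emptyset}N\big((K+1)/L\big)^{|D|}\le N^{1+o(1)}/L .
$$

Consequently, the vector $v\in[-1,1]^Z$ defined by $v_n=g'(x,y+b(n))\Phi(u)$, $u\in U$, has cost at most $N^{1-3c}$ for some $c=c(d,r)>0$. Hoeffding's inequality and a union bound over its possible values give

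$$
\mathbb E\Big|\frac1N\sum_n\epsilon_nv_n\Big|\ll N^{-3c/2}.
$$

Averaging over the translates $U$ bounds (3.2) by $N^{-c}$ for large $N$. ∎

## 4. Amplification and proof of Theorem 3

For $\eta>0$ define

$$
\lambda(K,\eta)=\max_{F\in\mathcal C(K)}\frac{\|AF\|}{(\|F\|^2+\eta^2)^{1/2}}\ \le1 .
$$

This is nondecreasing in $K$ and nonincreasing in $\eta$. Apply the definition with the variables $n_j$, $j\neq i$, fixed, and then average the squares. For arrays in any number of variables this gives

$$
\|A_iF\|\le\lambda(K,\eta)(\|F\|+\eta)\qquad(F\in\mathcal C_i(K)). \tag{4.1}
$$

Write $\ell=\log N$. Call $(K,\eta)$ *admissible* if $K=N^{o(1)}$ and $\exp(-O(\ell^{2/5}))\le\eta\le1$.

**Lemma 6.** *Assume* (3.1), *fix $\gamma>0$, and put $\delta=\ell^{-\gamma}$. If $(K,\eta)$ is admissible and $\lambda(K,\eta)\ge\delta$, then there is an admissible pair $(K_*,\eta_*)$ such that, for large $N$,*

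$$
\lambda(K_*,\eta_*)\ge\ell^{1/(15r)}\lambda(K,\eta).
$$

*Proof.* *Step 1: find a stable scale.* Put

$$
J=\lfloor\ell^{1/3}\rfloor,\qquad R=\lceil e^{\sqrt\ell}\rceil,\qquad\tau=\ell^{-1/7}.
$$

For $0\le t\le J$ put

$$
K_t=(2R)^tK,\qquad\eta_t=(\tau\delta^{2r+1})^t\eta,\qquad\lambda_t=\lambda(K_t,\eta_t).
$$

These pairs are admissible, uniformly in $t$, because $J\log(2R)=O(\ell^{5/6})$ and $J\log\ell=O(\ell^{2/5})$.

We have $\delta\le\lambda_0\le\dots\le\lambda_J\le1$, and $(1-\tau^2)^J<\delta^2$ for large $N$. So some $t<J$ satisfies $\lambda_t^2\ge(1-\tau^2)\lambda_{t+1}^2$. Fix this $t$ and set

$$
\lambda=\lambda_{t+1},\quad m=RK_t,\quad K_*=m^{(d+2)r}+1,\quad\eta_*=\eta_{t+1},\quad\Lambda=\lambda(K_*,\eta_*).
$$

The pair $(K_*,\eta_*)$ is admissible, and $\Lambda\ge\lambda\ge\delta$.

Let $\phi\in\mathcal C(K_t)$ attain $\lambda_t$, and put $\nu=\|\phi\|$. Then $\nu\ge\|A\phi\|\ge\delta\eta_t$. With $\beta_j=(2\Lambda)^j\nu$, it follows that

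$$
\eta_*\le\tau\delta^{2r}\nu\le\min(\tau\nu,\beta_j)\qquad(0\le j\le2r). \tag{4.2}
$$

*Step 2: $\phi$ is an approximate eigenfunction.* On $1$-arrays consider the symmetric bilinear form

$$
[F,F']=\lambda^2\langle F,F'\rangle-\langle AF,AF'\rangle .
$$

By the definition of $\lambda$, we have $[F,F]\ge-\lambda^2\eta_*^2$ on $\mathcal C(K_{t+1})$. Also $[\phi,\phi]\le(\lambda^2-\lambda_t^2)\nu^2\le\tau^2\lambda^2\nu^2$.

Suppose that $F\in\mathcal C(K_{t+1})$ and $\|F\|\le\beta_j$, where $j\le2r$. Put $h=\tau\nu/\beta_j$. Both arrays $(\phi\pm hF)/(1+h)$ lie in $\mathcal C(K_{t+1})$. Using (4.2), we get

$$
2h\,|[\phi,F]|\le\tau^2\lambda^2\nu^2+h^2\lambda^2\beta_j^2+(1+h)^2\lambda^2\eta_*^2\le6\tau^2\lambda^2\nu^2 .
$$

That is,

$$
\big|\langle A\phi,AF\rangle-\lambda^2\langle\phi,F\rangle\big|\le3\tau\lambda^2\nu\beta_j. \tag{4.3}
$$

*Step 3: project repeatedly.* Using Lemma 2 with parameter $m$, define $s$-arrays

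$$
B_1=\phi,\qquad B_{s+1}=P_{s+1}(\epsilon_{n_{s+1}}B_s)\quad(1\le s<r).
$$

By (P1), (P4) and induction, $B_s\in\mathcal C_i(m^{(d+2)s})$ for all $i\le s$.

Let $F_s=A_1\cdots A_{s-1}B_s$, a $1$-array in the variable $n_s$. Since $B_s\in\mathcal C_s(m)$, we have $F_s\in\mathcal C(m+1)\subseteq\mathcal C(K_{t+1})$.

By (P2) and (4.1),

$$
\|B_{s+1}\|^2\le\langle B_s,A_{s+1}B_{s+1}\rangle\le\Lambda\|B_s\|\,(\|B_{s+1}\|+\eta_*).
$$

Thus $\|B_{s+1}\|\le\max(\eta_*,2\Lambda\|B_s\|)$, and (4.2) gives $\|B_s\|\le\beta_{s-1}$ by induction. A signed average of $B_s$ over variables other than $n_i$ lies in $\mathcal C_i(K_*)$. So $s-1$ applications of (4.1) and (4.2) give

$$
\|F_s\|\le\beta_{2s-2}. \tag{4.4}
$$

*Step 4: follow the correlation with $\phi$.* Put

$$
c_s=\langle\phi,F_s\rangle\quad(1\le s\le r),\qquad c_{r+1}=\langle A\phi,AF_r\rangle .
$$

For $s<r$, the $(s+1)$-array $\Phi=\epsilon_{n_1}\cdots\epsilon_{n_s}\phi(x,z,n_{s+1})$ lies in $\mathcal C_{s+1}(K_t+1)$. Directly from the definitions,

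$$
\langle\Phi,B_{s+1}\rangle=c_{s+1},\qquad\langle\Phi,\epsilon_{n_{s+1}}B_s\rangle=\langle A\phi,AF_s\rangle .
$$

By (P3), these two numbers differ by $O(R^{-1/2})$. For large $N$ this is at most $\tau\delta^{2r}\nu^2$, because $\nu\ge\exp(-O(\ell^{2/5}))$. Together with (4.3) and (4.4), this gives, for $1\le s\le r$,

$$
|c_{s+1}-\lambda^2c_s|\le3\tau\lambda^2\nu\beta_{2s-2}+\tau\delta^{2r}\nu^2\le4\tau\,(2\Lambda/\lambda)^{2r}\lambda^{2s}\nu^2 .
$$

Divide by $\lambda^{2s}\nu^2$, sum over $s$, and use $c_1=\nu^2$. We obtain

$$
\Big|\frac{c_{r+1}}{\lambda^{2r}\nu^2}-1\Big|\le4r\tau\,(2\Lambda/\lambda)^{2r}.
$$

On the other hand, $\lambda^{2r}\nu^2=N^{-o(1)}$, so Proposition 5 gives

$$
|c_{r+1}|\le\|A_1\cdots A_rB_r\|\le\tfrac12\lambda^{2r}\nu^2 .
$$

Hence $(2\Lambda/\lambda)^{2r}\ge\ell^{1/7}/(8r)$. For large $N$ this implies $\Lambda\ge\ell^{1/(15r)}\lambda\ge\ell^{1/(15r)}\lambda(K,\eta)$. ∎

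*Proof of Theorem 3.* For $F\in\mathcal C(K)$ we have $\|AF\|\le\sqrt2\,\lambda(K,1)$. If the theorem fails, then $\lambda(K,1)\ge\ell^{-\gamma-1}$ along a subsequence. Apply Lemma 6, with exponent $\gamma+1$, a fixed number of times greater than $15r(\gamma+1)$. This produces a value of $\lambda(\cdot,\cdot)$ greater than $1$, which is impossible. ∎

## 5. Transference

Keep $d,r,H,N,\Gamma$ as above, and identify $Z$ with $\{0,\dots,N-1\}$. For nonnegative integers $b=(b_0,\dots,b_{N-1})$ put

$$
M(b)=\max b-\min b+1,\qquad\operatorname{col}(b)=\mathbb P\Big(\sum_{i=1}^rb_{n_i}=\sum_{i=1}^rb_{n_i+\alpha_i}\Big),
$$

with $\mathbf n,\boldsymbol\alpha$ as in (3.1). Call $b$ **spread** if $rM(b)\operatorname{col}(b)\le N^{4/5}$. We write $Tf$ for $f\circ T$.

**Proposition 7.** *Let $b$ be spread, and let $\mathcal P\subset[-1,1]^N$ be a finite set with $\log|\mathcal P|\le N^{o(1)}$. There is a convex function $\Delta:[-1,1]^N\to[0,1]$, depending only on $d,b,\mathcal P$, with the following properties.*

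1. *For all commuting measure preserving $T_1,\dots,T_d,S$, all measurable $f_1,\dots,f_d,g$ with values in $[-1,1]$, and all $w$,*
$$
\int\max_{\psi\in\mathcal P}\Big|\frac1N\sum_{n=0}^{N-1}w_n\psi_n\prod_jT_j^nf_j\cdot S^{b_n}g\Big|\,d\mu\le\Delta(w).
$$
2. *If the $w_n\in[-1,1]$ are independent with mean zero, then $\mathbb E\Delta(w)\le(\log N)^{-3}$ for large $N$. This is uniform in $b$, in the law of $w$, and in $\mathcal P$ subject to a given bound $N^{o(1)}$ on $\log|\mathcal P|$.*

*Proof.* Replacing $g$ by a shift, we may assume $\min b=0$. Let $M=M(b)$ and define

$$
\Delta(w)=\max_{f_j,g}\ \mathbb E_{x\in[0,N)^d,\ y\in[0,M)}\ \max_{\psi\in\mathcal P}\Big|\frac1N\sum_{n=0}^{N-1}w_n\psi_n\prod_jf_j(x+ne_j,y)\,g(x,y+b_n)\Big|.
$$

The first maximum is over functions $\mathbb Z^{d+1}\to[-1,1]$, of which only finitely many values matter. The function $\Delta$ is convex.

Assertion 1 is Calderón's transference argument: compose the integrand with $T_1^{x_1}\cdots T_d^{x_d}S^y$ and average over $x$ and $y$.

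For assertion 2, choose signs $\epsilon_n$ that, given $w$, are independent with means $w_n$. Unconditionally they are independent and uniform. Jensen's inequality gives $\mathbb E\Delta(w)\le\mathbb E\Delta(\epsilon)$.

For each $\epsilon$ choose maximizing $f_j,g$. By convexity in each function, we may take them $\pm1$-valued. For each $x,y$ choose also a maximizing $\psi^{x,y}$, and the sign $h(x,y)$ of the corresponding sum.

Let $G=\mathbb Z/rM\mathbb Z$, identified with $\{0,\dots,rM-1\}$. Sums of $r$ terms of $b$ are smaller than $rM$, so spreadness gives (3.1). With $y=z-b_n\in G$, define

$$
F(x,z,n)=h(x,y)\,\psi^{x,y}_n\prod_jf_j(x+ne_j,y)\quad\text{if }0\le y<M,
$$

and $F=0$ otherwise. Here $x+ne_j$ is computed in $\mathbb Z^d$.

Each slice of $F$ is $K$-simple with $K=\lceil\log_2|\mathcal P|\rceil+2$. Indeed, $h(x,y)$ and the index of $\psi^{x,y}$ do not depend on $u_0$, and form the label $W_{\{0\}}$. For $j\ge1$, the reduction $x'\in[0,N)^d$ of $x+ne_j$ modulo $N$ does not depend on $u_j$. We take

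$$
W_{\{j\}}=\big(f_j(x',y),\,f_j(x'+Ne_j,y)\big).
$$

The point $u$ determines which of these two bits is needed.

Finally, $\mathbb E\Delta(\epsilon)=r\langle g,AF\rangle\le r\|AF\|$. Apply Theorem 3 with $\gamma=4$. ∎

## 6. The random sequence

Assume (H), and fix $\rho',\rho$ with $\lim\sigma_k<\rho'<\rho<1$. Implied constants may now also depend on $(\sigma_k)$.

### 6.1 Two elementary facts

We use Kolmogorov's strong law in the following form. If $Y_i$ are independent, nonnegative and uniformly bounded, with $\mathbb EY_i\le v_i$ and $\sum v_i=\infty$, then almost surely $\sum_{i\le I}(Y_i-\mathbb EY_i)=o(\sum_{i\le I}v_i)$.

In particular, almost surely $\Sigma(a_n)/n\to1$, so $a_n\le(2n)^{1/c_0}$ for large $n$. With $M'=\lceil M^{2/c_0}\rceil$, condition (H) gives $M^2\le\Sigma(M')\le M+M'\sigma_M$. Hence $\sigma_M\ge M^{-2/c_0}$ for large $M$. With $C_0=3/c_0^2$, we conclude that almost surely

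$$
\sigma_{a_n}\ge n^{-C_0}\quad\text{for all large }n. \tag{6.1}
$$

Next, if $Y$ is a finite sum of independent Bernoulli variables with parameters at most $\rho$, then

$$
\mathbb P(Y=j)\ll(j+1)^{-1/2}\qquad(j\ge0). \tag{6.2}
$$

To see this, let $j\geq1$. If $\mathbb EY<j/2$, use Chebyshev's inequality. Otherwise $\operatorname{Var}Y\ge(1-\rho)j/2$, and Fourier inversion gives

$$
\mathbb P(Y=j)\le\int_0^1\exp(-2\operatorname{Var}(Y)\sin^2\pi t)\,dt\ll j^{-1/2}.
$$

### 6.2 Cells

Fix $Q\ge2$ and divide $\mathbb N$ into *cells* $\{iQ+1,\dots,iQ+Q\}$, $i\ge0$. The *count* of a cell is the number of terms $a_n$ in it. Let $\mathcal G$ be the $\sigma$-algebra generated by all the counts. Given $\mathcal G$, the configurations in distinct cells are independent.

Let $b_n$ be the first integer of the cell containing $a_n$. Let $j(n)\in\{1,\dots,Q\}$ be the rank of $a_n$ among the selected points of that cell. Both are $\mathcal G$-measurable. Put

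$$
p_n(q)=\mathbb P(a_n=b_n+q\mid\mathcal G),\qquad v_n=\sum_{q\in\mathbb Z}|p_n(q)-p_n(q-1)|\le2 .
$$

**Lemma 8.** *Almost surely, $\limsup_{M\to\infty}\frac1M\sum_{n\le M}v_n\ll Q^{-1/2}$, with a constant independent of $Q$.*

*Proof.* Call a cell *irregular* if $\sigma_k>\rho'$ somewhere on it, or if $\sigma_k/(1-\sigma_k)$ varies on it by a factor greater than $1+Q^{-2}$. By monotonicity and (6.1), only $O_Q(\log M)$ irregular cells meet $[1,a_M]$. They may be ignored.

Call a cell *crowded* if its count $Y$ exceeds $\rho Q$. If $\sigma_k\le\rho'$ on the cell, Chebyshev's inequality gives

$$
\mathbb E\big(Y\mathbf 1_{Y>\rho Q}\big)=\sum_{k\text{ in the cell}}\sigma_k\,\mathbb P(Y-\zeta_k+1>\rho Q)\ll Q^{-1}\,\mathbb EY .
$$

By the strong law, the set of $n$ for which $a_n$ lies in a crowded cell has upper density $O(1/Q)$.

Consider any other cell, with count $1\le k\le\rho Q$. The conditional probability of a $k$-subset is proportional to the product of the odds $\sigma/(1-\sigma)$ at its points. These products differ by a factor of at most $(1+Q^{-2})^Q$. So the conditional law is within $O(1/Q)$ of the uniform law in total variation.

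Under the uniform law, the position $q\in[0,Q)$ of the $j$-th point has distribution

$$
\pi_j(q)=\binom q{j-1}\binom{Q-1-q}{k-j}\Big/\binom Qk .
$$

This is log-concave in $q$, so $\sum_q|\pi_j(q)-\pi_j(q-1)|=2\max\pi_j$. With $p=k/Q\le\rho$, (6.2) gives

$$
\pi_j(q)=\frac{p\,\mathbb P(\mathrm{Bin}(q,p)=j-1)\,\mathbb P(\mathrm{Bin}(Q-1-q,p)=k-j)}{\mathbb P(\mathrm{Bin}(Q,p)=k)}\ll\frac kQ\cdot\frac{\sqrt k}{\sqrt{j(k-j+1)}} .
$$

Here the denominator is $\gg k^{-1/2}$, because $k$ is a mode of $\mathrm{Bin}(Q,p)$ and the variance is at most $k$.

Since $\sum_{j=1}^k(j(k-j+1))^{-1/2}\ll1$, the sum of $v_n$ over the $k$ points of the cell is $O(k^{3/2}/Q+k/Q)=O(kQ^{-1/2})$. ∎

### 6.3 Most blocks are spread

Fix $d$ and an integer $r\ge20d(2C_0+1)$. Let $N$ run through the sequence

$$
N_s=\lceil e^{\sqrt s}\rceil^{20dr},\qquad s=1,2,\dots
$$

Then $N_{s+1}/N_s\to1$ and $\sum_s(\log N_s)^{-3}<\infty$. For $0\le i<N$, the *$i$-th block* is $(b_{iN+1},\dots,b_{iN+N})$. Whether it is spread is determined by $\mathcal G$.

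**Lemma 9.** *Almost surely, the proportion of $i\in[0,N_s)$ for which the $i$-th block is not spread tends to zero.*

*Proof.* Constants may depend on $Q$. Let $N$ be large and $i\ge1$. Condition on $a_1,\dots,a_{iN}$, and put $t=a_{iN}$ and $p=\sigma_t\le\rho$. Let $\operatorname{col}_i$ be the value of $\operatorname{col}$ on the block. We claim that

$$
\mathbb E(\operatorname{col}_i\mid a_1,\dots,a_{iN})\ll H^{-r}+pN^{-1/4}. \tag{6.3}
$$

For $n\ge iN$, $h\ge1$ and any $k$, (6.2) gives

$$
\mathbb P(a_{n+h}=k\mid a_1,\dots,a_n)\ll ph^{-1/2}, \tag{6.4}
$$

because $k$ must be selected, together with exactly $h-1$ integers between $a_n$ and $k$. The same bound holds for $b_{n+h}$, up to a factor $Q$.

Write $\mathbf n'=\mathbf n+\boldsymbol\alpha$. The probability that $\mathbf n'$ is a rearrangement of $\mathbf n$ is at most $r!\,H^{-r}$. Otherwise, let $j\in[0,N)$ be the largest number that occurs with different multiplicities in $\mathbf n$ and $\mathbf n'$. Let $j'$ be the largest coordinate of $\mathbf n$ or $\mathbf n'$ below $j$, with $j'=-1$ if there is none.

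Given $a_1,\dots,a_{iN+1+j'}$, the equality defining $\operatorname{col}_i$ holds for at most one value of $b_{iN+1+j}$. By (6.4), it has probability $O(p(j-j')^{-1/2})$.

Moreover, $j-j'<\sqrt N$ has probability $O(N^{-1/2})$ over the choice of $\mathbf n,\boldsymbol\alpha$. Indeed, all coordinates are uniform, coordinates with different indices are independent, and $n_l\ne n_l'$ implies $|n_l-n_l'|\ge N/H\ge\sqrt N$. This proves (6.3).

Now put $h=\lceil4N/p\rceil$ and consider three events:

- (a) $\operatorname{col}_i>N^{1/40}(H^{-r}+pN^{-1/4})$;
- (b) $a_{iN+N}>t+h$ and $\sigma_{t+h}\ge p/2$;
- (c) $\sigma_{a_{iN+N}}<p/2$.

Event (a) has probability $O(N^{-1/40})$ by (6.3). Event (b) has probability $O(1/N)$ by Chebyshev's inequality, since $\sigma_{t+h}\ge p/2$ makes the expected number of selected points in $(t,t+h]$ at least $2N$. These bounds are summable over $N=N_s$. So almost surely the proportion of $i$ satisfying (a) or (b) tends to zero. By monotonicity and (6.1), only $O(\log N)$ values of $i$ satisfy (c).

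Suppose none of the three events occurs. The failure of (b) and (c) forces $a_{iN+N}\le t+h$, so the block has $M(b)\ll N/p$. By (6.1) and the choice of $r$, we have $H^{-r}\le N^{-2C_0-1}\le p/N$. Therefore

$$
rM(b)\operatorname{col}_i\ll N^{3/4+1/40},
$$

and the block is spread once $N$ is large. ∎

### 6.4 The single average

The next lemma is Bourgain's random ergodic theorem [1] in the form we need. We include the standard proof under (H).

**Lemma 10.** *Almost surely, for every measure preserving $S$ and every $g\in L^q$ with $q>1$, we have $\frac1M\sum_{n\le M}S^{a_n}g\to\mathbb E(g|\mathcal I(S))$ almost everywhere.*

*Proof.* We may assume $q\le2$ and $g\ge0$. Since $\Sigma(M)/\log M\to\infty$, [5, Lemma 3.3] gives, almost surely,

$$
\sup_{t}\Big|\sum_{k\le M}(\zeta_k-\sigma_k)e^{2\pi ikt}\Big|\ll\sqrt{\Sigma(M)\log M},
$$

with a constant depending on the realization.

Put $U_M=\Sigma(M)^{-1}\sum_{k\le M}(\zeta_k-\sigma_k)S^k$. By the spectral theorem and (H), its norm on $L^2$ is $O(\Sigma(M)^{-1/3})$. Its norm on $L^1$ is $O(1)$. By interpolation, its norm on $L^q$ is $O(\Sigma(M)^{-c})$ for some $c=c(q)>0$.

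Let $M_s$ be the least integer with $\Sigma(M_s)\ge e^{\sqrt s}$. The norms of $U_{M_s}g$ are summable, so $U_{M_s}g\to0$ almost everywhere. By Birkhoff's theorem and partial summation, $\Sigma(M)^{-1}\sum_{k\le M}\sigma_kS^kg\to\mathbb E(g|\mathcal I(S))$ almost everywhere.

Thus $\Sigma(M)^{-1}\sum_{k\le M}\zeta_kS^kg$ has the same limit along $M_s$. Since $g\ge0$ and $\Sigma(M_{s+1})/\Sigma(M_s)\to1$, it has this limit along all $M$. Take $M=a_n$ and use $\Sigma(a_n)/n\to1$. ∎

## 7. Proofs of the main theorems

*Proof of Theorem B.* Taking real and imaginary parts, we may assume that the weights and functions are real and bounded by $1$.

*The exceptional set.* Fix $d$ and $Q$, and use the notation of Section 6. For $N=N_s$, choose a deterministic set $\mathcal P_N\subset[-1,1]^{N^2}$ with $\log|\mathcal P_N|\le N^{o(1)}$ that approximates every $\psi\in\mathcal B$ on $[1,N^2]$ to within $1/Q$. For $1\le j\le Q$ and $0\le q<Q$ put

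$$
w^{j,q}_n=\mathbf 1_{j(n)=j}\,\big(\mathbf 1_{a_n=b_n+q}-p_n(q)\big).
$$

Each cell contains at most one point of rank $j$. So for fixed $j,q$, these variables are independent with mean zero given $\mathcal G$.

For a spread block $i$, let $\Delta^{j,q}_{N,i}$ be the value of $\Delta$ from Proposition 7 for that block, using the restrictions of $\mathcal P_N$ and $w^{j,q}$ to the indices $iN+1,\dots,iN+N$. For large $N$, we have $\mathbb E(\Delta^{j,q}_{N,i}\mid\mathcal G)\le(\log N)^{-3}$. Hence, almost surely,

$$
\sum_s\frac1{N_s}\sum_{i\text{ spread}}\Delta^{j,q}_{N_s,i}<\infty. \tag{7.1}
$$

Fix a realization for which (7.1) and Lemmas 8–10 hold for all $d,Q,j,q$. These are countably many conditions of probability one, and none depends on a dynamical system.

*The fluctuating terms.* Now take any system and any functions. On each spread block, apply assertion 1 of Proposition 7 to the functions $T_l^{iN+1}f_l$ and $g$. By (7.1), the total contribution of the spread blocks to the expression below has $L^1$ norm summable in $s$. By Lemma 9, the other blocks contribute $o(1)$ uniformly. Therefore, along $N=N_s$,

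$$
\max_{\psi\in\mathcal P_N}\Big|\frac1{N^2}\sum_{n\le N^2}w_n^{j,q}\,\psi_n\prod_lT_l^nf_l\cdot S^{b_n+q}g\Big|\longrightarrow0\quad\text{almost everywhere.} \tag{7.2}
$$

*Coboundaries.* Let $g=h-Sh$ with $|h|\le1/2$. Then

$$
S^{a_n}g=\sum_{j=1}^Q\sum_{q=0}^{Q-1}w_n^{j,q}\,S^{b_n+q}g+\sum_{q=0}^{Q}\big(p_n(q)-p_n(q-1)\big)S^{b_n+q}h .
$$

The last sum is bounded in absolute value by $v_n$. Combine (7.2), Lemma 8, the choice of $\mathcal P_N$, and $N_{s+1}/N_s\to1$. We obtain

$$
\limsup_{M\to\infty}\ \sup_{\psi\in\mathcal B}\Big|\frac1M\sum_{n\le M}\psi(n)\prod_lT_l^nf_l\cdot S^{a_n}g\Big|\ll Q^{-1/2}\quad\text{almost everywhere.} \tag{7.3}
$$

The constant does not depend on $Q$. Letting $Q\to\infty$ shows that the left side vanishes. By scaling, the same holds for $g=h-Sh$ with any bounded $h$.

*General $g$.* Subtracting $\mathbb E(g|\mathcal I(S))$, we may assume that this conditional expectation is zero. Then $g$ is an $L^1$ limit of functions $g'=h-Sh$ with $h$ bounded. By the coboundary case and Lemma 10, the left side of (7.3) is at most $\mathbb E(|g-g'|\mid\mathcal I(S))$ almost everywhere. This bound has integral $\|g-g'\|_{L^1}$, which is arbitrarily small. ∎

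*Proof of Theorem A.* For bounded $f,g$, apply Theorem B with $d=1$ and $\mathcal B=\{1\}$, together with Birkhoff's theorem for $f$.

In general, choose finite conjugate exponents $p_0<p$ and $q_0<q$. By Hölder's inequality, Birkhoff's theorem, and Lemma 10 applied to $|g|^{q_0}$,

$$
\limsup_{N\to\infty}\frac1N\sum_{n\le N}|T^nf\cdot S^{a_n}g|\le\mathbb E\big(|f|^{p_0}\,\big|\,\mathcal I(T)\big)^{1/p_0}\,\mathbb E\big(|g|^{q_0}\,\big|\,\mathcal I(S)\big)^{1/q_0}
$$

almost everywhere. The right side has integral at most $\|f\|_{p_0}\|g\|_{q_0}$, and it also dominates the absolute value of the right side of (1.1). Approximating $f$ and $g$ by their truncations proves (1.1). ∎
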